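\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\Um}{\widetilde{\mathbf U}}
\newcommand{\B}{\mathcal B}
\newcommand{\Bm}{\tilde{\mathcal B}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sB}{\mathsf B}
\newcommand{\atnt}{A_{2n}^{(2)}}
\newcommand{\hf}[1]{(\!(#1)\!)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
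\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{Two--sided cells and the Plancherel formula for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\g$ be an affine Kac--Moody algebra, twisted or untwisted, and let $\Um$ be the level zero part of its modified quantum enveloping algebra. Proving a conjecture of Lusztig \cite{Lu-v}, Beck and Nakajima \cite{BN} showed that the two--sided cells of $\Um$ are indexed by the dominant level zero weights $\la=\sum\la_i\varpi_i$, and that the limit of $\Um$ at $q=0$ is $J=\bigoplus_\la J_\la$. Here $J_\la$ is a matrix ring over the representation ring of $G_\la=\prod_i GL_{\la_i}$. In this paper we lift this Peter--Weyl type decomposition from $q=0$ to all orders in $q$, and we compute its Plancherel measure. The result has three parts (see Theorem~\ref{main}):
\begin{enumerate}
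\item The action on the extremal weight modules identifies the $q$-adic completion of the crystal lattice of $\Um$ with $J[[q_s]]$, where $q_s$ is a suitable root of $q$. In particular the cell filtration splits after completion.
\item The bilinear form of Lusztig and Kashiwara on $\Um a_\nu$ is given by
\[
(x,y)=\sum_\la q^{(\la,\la)-(\nu,\nu)}\int\chi_\la(\psi(x)y)\,m_\la .
\]
The integral is over the compact form of $G_\la$, $\chi_\la$ is the character of a tensor product of fundamental modules, and the density $m_\la$ is explicit.
\item The formula also holds for every real $0<q<1$, and then $m_\la>0$.
\end{enumerate}
For example, let $\g$ be untwisted of type $ADE$, and let $A$ be the adjacency matrix of the finite Dynkin diagram. Then $m_\la(g)$ equals
\[
\kappa\,\exp\sum_{r\ge1}\frac1r\sum_{i,j}
\Bigl(1-\frac{1-q^{2r}}{1+q^{2r}-(-q)^rA}\Bigr)_{ij}\tr(g_i^r)\tr(g_j^{-r}),
\]
where $\kappa=\prod_{\alpha>0}(1-q^{2(\rho,\alpha)})^{\operatorname{mult}\alpha}$ is a product over the positive roots of $\g$.

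Modulo $q_s$, (1) and (2) reduce to Theorem 6.44 and Proposition 6.37 of \cite{BN}. We rely on the results of \cite{BN} and do not reprove them. As in \cite[\S6]{BN}, only level zero is considered.

The closest later work is that of Cui \cite{Cui} and Nakajima \cite{N2}, who showed that the truncations of $\Um$ are affine cellular. This describes the subquotients of the cell filtration for generic $q$. Fujita \cite{Fu} used this structure to construct affine highest weight categories. The Peter--Weyl theorem of Feigin, Khoroshkin and Makedonskyi \cite{FKM} for current groups likewise describes an associated graded bimodule. As far as we know, neither the splitting (1) nor the measure in (2) has appeared before.

Our model is the affine Hecke algebra. There the analog of (1) goes back to Lusztig \cite{Lu-cell}, and the Plancherel measure was determined by Opdam \cite{Op}. For the relation between the two see \cite{BK,GP}. In type $A_n^{(1)}$, McGerty \cite{Mc} obtained the form on $\Um$ as a limit of forms on affine $q$-Schur algebras, so in that type one might also approach (2) through Hecke algebras. Our proof uses neither Hecke algebras nor geometry, and it is the same in all types.

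The main difficulty is to find $m_\la$. We regard $\Um a_\la$ as $\U^-\otimes\U^+$, embed the extremal weight module in its completion by means of (1), and move the extremal vector by a long translation. In the limit, the contribution of each weight space of $\U^+$ to its square length can be read off from the universal $R$-matrix. An $\mathfrak{sl}_2$ estimate shows that these contributions may be summed. This gives a quadratic equation for the measure, which has only one solution with the correct value at $q=0$. The idea of splitting into two halves, and the appearance of $q^{2\rho}$, come from the vertex operator approach to the XXZ chain \cite{DFJMN}. No result of that theory is used.

In \S2 we state the results which we quote. In \S3 we formulate the main theorem, prove (1), and show that a Plancherel measure exists. In \S4 we compute the kernels needed to identify it, and \S5 completes the proof of (2). Real values of $q$ are treated in \S6.

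\section{Preliminaries}

\subsection{Quantum affine algebras}
We follow the conventions of \cite[\S2]{BN}. Thus $I=\{0,\dots,n\}$, $I_0=I\setminus\{0\}$, $(\delta,\cdot)=\langle c,\cdot\rangle$, and $\alpha_n$ is the shortest simple root in type $\atnt$. We have $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $d_i=\max(1,(\alpha_i,\alpha_i)/2)$. The algebra $\U$ is defined over $\Q(q_s)$, where $q_s=q^{1/d}$ with $d$ minimal such that every $q_i$ is a power of $q_s$. Let $Q_+=\sum_{i\in I}\Z_{\ge0}\alpha_i$, and let $\rho$ satisfy $q^{(\rho,\alpha_i)}=q_i$ for all $i\in I$. The coproduct and the anti-involution $\psi$ are given by
\begin{gather*}
\Delta E_i=E_i\otimes t_i^{-1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+t_i\otimes F_i,\\
\psi(E_i)=q_i^{-1}t_i^{-1}F_i,\qquad \psi(F_i)=q_i^{-1}t_iE_i,\qquad\psi(q^h)=q^h .
\end{gather*}
A form on a module is \emph{contravariant} if $\psi(x)$ is adjoint to $x$ for all $x$.

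Let $\Um=\bigoplus_{\nu\in P^0_{\rm cl}}\U a_\nu$, with global basis $\{G(\beta)\mid\beta\in\Bm\}$. Weights of $\Um$-modules are classical weights. We record multiples of $\delta$ by the \emph{degree}, defined by $\deg F_i=-\deg E_i=\delta_{i0}$. The anti-involution $\#$ exchanges $E_i$ and $F_i$ and fixes each $a_\nu$. Put
\[
a(\la,\nu)=\tfrac12\bigl((\la,\la)-(\nu,\nu)\bigr).
\]
Then $x^\#=q^{a(\mu,\nu)}\psi(x)$ for $x\in a_\mu\Um a_\nu$ \cite[Lemma 6.2]{BN}. The letters $\la,\la'$ always denote dominant elements of $P^0_{\rm cl}$. If $\la>\la'$, then $a(\la,\la')>0$.

\subsection{Bilinear forms}
Let $\xi,\eta$ be dominant weights of $\g$ such that $\xi-\eta$ lifts $\nu$. Pull back the product of the contravariant forms along $\Um a_\nu\to V(\xi)\otimes V(-\eta)$. As $\xi,\eta\to\infty$, this converges $q_s$-adically to a symmetric contravariant $\Q(q_s)$-valued form on $\Um$. Different spaces $a_\mu\Um a_\nu$, and different degrees, are orthogonal. We have $(x^\#,y^\#)=(x,y)$, and the global basis is orthonormal modulo $q_s$. See \cite[Chapter 26]{Lu} and \cite[\S4]{Kas}.

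Let $\sff_i$ be left multiplication by $F_i$ on $\U^-$. We give $\U^-$ the symmetric form with $(1,1)=1$ for which the adjoints satisfy $\sff_i^\dagger1=0$ and
\begin{equation}\label{boson}
\sff_i^\dagger\sff_j=q^{-(\alpha_i,\alpha_j)}\sff_j\sff_i^\dagger+\delta_{ij}(1-q_i^2)^{-1}.
\end{equation}
We define $\se_i$ and the form on $\U^+$ in the same way. These forms are the bar conjugates of the form in \cite[\S2.3]{BN}, and the global bases are orthonormal modulo $q_s$. In a sum $\sum_x$, $x$ runs over the global basis of $\U^-$ and $x^\vee$ over the dual basis.

Until \S6, $|\ |$ is the $q_s$-adic absolute value. On a space with a basis which is orthonormal modulo $q_s$, put $\|x\|=|(x,x)|^{1/2}$. A sum of nonzero rational squares is nonzero. Hence $\|x\|$ is the largest absolute value of a coordinate of $x$, and $\|x+y\|=\max(\|x\|,\|y\|)$ when $x\perp y$.

\subsection{Extremal weight modules}
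Let $R_\la$ be the representation ring of $G_\la$. It consists of the integral Laurent polynomials which are symmetric in each set of variables $z_i=(z_{i,1},\dots,z_{i,\la_i})$. Our variables are the inverses of those in \cite{BN}, so $\deg z_{i,k}=d_i$. Write $f^\#(z)=f(z^{-1})$, and let $p_{i,k}$ be the $k$-th power sum of $z_i$. Let $\int f$ be the multiplicity of the trivial representation in $f$, that is, its Haar integral over $\prod_iU(\la_i)$. We extend $\#$ and $\int$ coefficientwise to series in $q_s$.

Let $V(\la)$ be the extremal weight module, with generator $u_\la$ and crystal $\B(\la)$. Let $\B_W(\la)$ be the finite crystal of $W(\la)=\bigotimes_iW(\varpi_i)^{\otimes\la_i}$. Tensor products of such crystals are connected \cite[Lemmas 1.9, 1.10]{AK}.

\begin{Theorem}[{\cite[Theorems 2.15, 2.20, 4.16 and \S6.1]{BN}, \cite{N1,N2}}]\label{ext}
\textup{(i)} The ring $R_\la$ acts on $V(\la)$, commuting with $\Um$. There are vectors $G(b)$, $b\in\B_W(\la)$, such that $\{sG(b)\mid s\in\Irr G_\la,\ b\in\B_W(\la)\}$ is the global basis. The only $G(b)$ of weight $\la$ is $u_\la$. All weights lie in the convex hull of $W_{\rm cl}\la$.

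\textup{(ii)} Modulo $q_s$, the Kashiwara operators act on the $G(b)$ as on $\B_W(\la)$, up to units of $R_\la$. Each element of $\B(\la)$ is connected to one of weight $\la$.

\textup{(iii)} There is an $R_\la$-linear embedding of $\Um$-modules $V(\la)\to\bigotimes_iV(\varpi_i)^{\otimes\la_i}$. Modulo $q_s$ it sends $G(b)$ to $b$ times a monomial in $z$.

\textup{(iv)} There is an $R_\la\otimes\Q(q_s)$-valued contravariant form $\hf{\ ,\ }$ on $V(\la)$, which is $R_\la$-linear in the first variable and satisfies
\[
\hf{w,v}=\hf{v,w}^\#,\qquad\hf{u_\la,u_\la}=1,\qquad\hf{G(b),G(b')}\equiv\delta_{bb'}\bmod q_s .
\]
\end{Theorem}

\subsection{Two--sided cells}
Let $J_\la$ be the ring of $\B_W(\la)\times\B_W(\la)$ matrices over $R_\la$, and let $J=\bigoplus_\la J_\la$.

\begin{Theorem}[{\cite[6.12, 6.23--6.30, 6.37]{BN}}]\label{cell}
The two--sided cells of $\Bm$ are sets $\Bm[\la]\cong\B_W(\la)\times\Irr G_\la\times\B_W(\la)$, each a union of connected components. Let $\beta=(b,s,b')\in\Bm[\la]$ and $\nu=\wt b'$.

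\textup{(i)} $G(\beta)$ lies in $a_{\wt b}\Um a_\nu$ and kills $V(\la')$ unless $\la'\ge\la$. It acts on $V(\la)$ by $v\mapsto q^{-a(\la,\nu)}s\,\hf{v,G(b')}\,G(b)$.

\textup{(ii)} $(a_\nu,G(\beta))\in q^{a(\la,\nu)}\bigl(\delta_{bb'}\delta_{s,1}+q_s\Z[[q_s]]\bigr)$.
\end{Theorem}

Let $t_\beta\in J_\la$ be the matrix with entry $s$ at $(b,b')$ and zeros elsewhere. Theorem 6.44 of \cite{BN} identifies the limit of $\Um$ at $q=0$ with the ring $J$ and its basis $\{t_\beta\}$.

\subsection{Imaginary root vectors}
For $r\ge1$ put $I_r=\{i\in I_0\mid d_i\text{ divides }r\}$ and $r_i=r/d_i$. Call $i$ \emph{special} if $(\g,i)=(\atnt,n)$. Put $(v_i,\epsilon_i)=(q,1)$ if $i$ is special, and $(v_i,\epsilon_i)=(q_i,0)$ otherwise. Define a symmetric $I_r\times I_r$ matrix $C_r=(c_{ij})$ by
\begin{equation}\label{C}
c_{ii}=r_i\,\frac{1-\epsilon_i(-v_i)^{r_i}+v_i^{2r_i}}{1-v_i^{2r_i}},\qquad
c_{ij}=c_{ji}=-r_j\,\frac{(-v_j)^{r_j}}{1-v_j^{2r_j}}\quad\text{if }a_{ij}=-1,
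\end{equation}
and $c_{ij}=0$ if $a_{ij}=0$. Then $C_r\equiv\operatorname{diag}(r_i)\bmod q_s^r$.

Transport the PBW basis of \cite[\S3]{BN} to $\U^-$ by the antilinear ring isomorphism $E_i\mapsto F_i$. The purely imaginary elements span a subalgebra $\Lambda$. It is a tensor product of $n$ rings of symmetric functions, whose elementary functions are the images of the $\tilde P_{i,kd_i}$. Let $\mathsf p_{i,k}\in\Lambda$ be the power sums. The next statement collects results of \cite{BN} and Damiani \cite{Da} in the form we need.

\begin{Proposition}\label{imag}
\textup{(i)} $\U^-=\Lambda\oplus\Lambda^\perp$, $a_\la\Lambda^\perp u_\la=0$, and $\mathsf p_{i,k}u_\la=p_{i,k}u_\la$.

\textup{(ii)} The form on $\Lambda$ is a Hopf pairing for the coproduct in which the $\mathsf p_{i,k}$ are primitive, and $(\mathsf p_{i,r_i},\mathsf p_{j,r_j})=(C_r)_{ij}$.
\end{Proposition}

\begin{proof}
(i) The other PBW elements span $\Lambda^\perp$ by \cite[(3.25)]{BN}. Such an element either ends in a root vector of positive classical weight, which kills $u_\la$, or has nonzero classical weight. The last assertion is \cite[Proposition 4.10]{BN}.

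(ii) We work in $\U^+$ with the form and notation of \cite{BN}. By \cite[Proposition 3.22]{BN}, the coproduct of $\tilde P_{i,kd_i}$ is that of an elementary symmetric function, plus terms whose first factor has strictly negative classical weight. A product involving such a term is orthogonal to the imaginary part. So the form is a Hopf pairing.

By definition, $\mathsf p_{i,k}$ is the image of $(-1)^{k-1}k\frac{q_i-q_i^{-1}}{v_i^k-v_i^{-k}}E_{i,kd_i\delta}$. For $i,j\in I_r$ we have $[E_{i,r\delta},F_j]=x_{ijr}t_jE_{r\delta-\alpha_j}$ by \cite[Theorem 5.3.2]{Da} (cf.\ \cite[(3.21)]{BN}). Here
\[
x_{iir}=\frac{[2r_i]_{q_i}}{r_i}\bigl(q^r-(-1)^r+q^{-r}\bigr)^{\epsilon_i},\qquad
x_{ijr}=(-1)^{r_i-1}\frac{[r_i]_{q_i}}{r_i}\quad\text{if }a_{ij}=-1,
\]
and $x_{ijr}=0$ if $a_{ij}=0$. By \cite[3.1.6]{Lu}, the left $j$-th derivative of $E_{i,r\delta}$ is therefore $0$, and the right one is $q_j^{-1}(1-q_j^{-2})x_{ijr}E_{r\delta-\alpha_j}$.

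Now $E_{j,r\delta}$ equals $E_{r\delta-\alpha_j}E_j-q_j^{-2}E_jE_{r\delta-\alpha_j}$ up to products of imaginary root vectors, and such products are orthogonal to primitive elements. Since $E_{r\delta-\alpha_j}$ has square length $(1-q_j^{-2})^{-1}$, we get $(E_{i,r\delta},E_{j,r\delta})=x_{ijr}/(q_j-q_j^{-1})$. Rescaling and replacing $q_s$ by $q_s^{-1}$ gives \eqref{C}.
\end{proof}

\section{A Peter--Weyl theorem for the completion of $\Um$}

\subsection{The main theorem}
Let $\Phi_\la(x)\in J_\la\otimes\Q(q_s)$ be the matrix of $x\in\Um$ on $V(\la)$ in the basis $\{G(b)\}$. This is Lusztig's homomorphism, denoted $\Phi$ in \cite[\S6.2]{BN}. Put $\chi_\la(x)=\tr\Phi_\la(x)$.

By Theorem~\ref{ext}(iii), the $G(b)$ form a basis of $\bigotimes_iV(\varpi_i)^{\otimes\la_i}$ over the field $\Q(q_s,z)$. So $\chi_\la(x)$ is the trace of $x$ on $W(\la)$ with spectral parameters $z_{i,k}$.

\begin{Definition}
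For $x\in\Um a_\nu$ put $\F_\la(x)=q^{a(\la,\nu)}\Phi_\la(x)$ and $\F(x)=\sum_\la\F_\la(x)$. Put $\kappa=\prod_{\alpha\in\Delta^+}(1-q^{2(\rho,\alpha)})^{\operatorname{mult}\alpha}$ and
\[
m_\la=\kappa\,\exp\Bigl(\sum_{r\ge1}\sum_{i,j\in I_r}
\Bigl(\frac{\delta_{ij}}{r_i}-(C_r^{-1})_{ij}\Bigr)\,p_{i,r_i}\,p_{j,r_j}^\#\Bigr).
\]
\end{Definition}

The series $m_\la$ lies in $1+q_s(R_\la\otimes\Q)[[q_s]]$, has degree $0$, and is fixed by $\#$. Let $L=(\bigoplus_\beta\Z G(\beta))[[q_s]]$ be the completed integral crystal lattice of $\Um$.

\begin{Theorem}\label{main}
Let $\g$ be any affine Kac--Moody algebra.

\textup{(i)} $\F$ extends to an isomorphism of $\Z[[q_s]]$-modules $L\to J[[q_s]]$, and $\F(G(\beta))\equiv t_\beta\bmod q_s$.

\textup{(ii)} For $x,y\in\Um a_\nu$ we have the $q_s$-adically convergent expansion
\begin{equation}\label{planch}
(x,y)=\sum_\la q^{(\la,\la)-(\nu,\nu)}\int\chi_\la(\psi(x)y)\,m_\la .
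\end{equation}

\textup{(iii)} Let $x,y$ lie in the integral form, and let $q_s$ be real with $0<q_s<1$. Then $m_\la$ is a positive continuous function on $\prod_iU(\la_i)$, the series in \eqref{planch} converges absolutely, and \eqref{planch} holds.
\end{Theorem}

We prove (i) now. Part (ii) is proved in \S5, and (iii) in \S6.

\subsection{The splitting of the cell filtration}
Theorem~\ref{cell} gives no information on the action of a cell on the modules attached to higher cells. The next lemma bounds this action.

\begin{Lemma}\label{bound}
If $\beta\notin\Bm[\la]$, then $\F_\la(G(\beta))\in q_sJ_\la[q_s]$.
\end{Lemma}

\begin{proof}
Let $G(\beta)\in\Um a_\nu$. The matrix entries are integral Laurent polynomials in $q_s$. So it suffices to show that $\|G(\beta)w\|<|q|^{-a(\la,\nu)}$ whenever $w\in V(\la)_\nu$, $\|w\|\le1$ and $G(\beta)w\ne0$. In this situation $\beta\in\Bm[\la']$ with $\la'<\la$.

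Let $N$ be the quotient of $\Um a_\nu$ by the elements which kill $V(\la'')$ for all $\la''\le\la$. By Theorem~\ref{cell}(i), the kernel is spanned by the global basis elements in the cells $\Bm[\la'']$ with $\la''\not\le\la$. A fixed power of each $E_i$ and $F_i$ kills $N$. Hence, for large $\xi$ and $\eta$, $N$ is the quotient of $V(\xi)\otimes V(-\eta)$ by a submodule spanned by part of the global basis \cite[23.3.8, 25.2.1]{Lu}. The Kashiwara operators on $N$ therefore preserve the unit ball and induce the crystal structure of $\Bm$.

Rescale $G(\beta)w$ to have norm $1$, and pick an element of $\B(\la)$ occurring in its reduction modulo $q_s$. Choose a product $X$ of Kashiwara operators which takes this element to one of weight $\la$. Since $X$ acts on $\B(\la)$ as a partially defined injection, $\|X(G(\beta)w)\|=\|G(\beta)w\|$.

The homomorphism $N\to V(\la)$, $x\mapsto xw$, commutes with $X$. So $X(G(\beta)w)=x'w$, where $x'=XG(\beta)\in a_\la N$. No cell below $\la$ has an element of weight $\la$. Hence $\|x'\|<1$, and $x'$ is a combination of elements of $G(\Bm[\la])$. By Theorem~\ref{cell}(i), each of these sends $w$ to a vector of norm at most $|q|^{-a(\la,\nu)}$.
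\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
The $i$-strings of $V(\la)$ have length $O((\la,\la)^{1/2})$. So for fixed $x$, the pole of $\Phi_\la(x)$ at $q_s=0$ has order $O((\la,\la)^{1/2})$. Hence $\F_\la(x)\to0$ as $\la\to\infty$.

By Lemma~\ref{bound} and Theorems~\ref{ext}(iv) and \ref{cell}(i), we now have $\F(G(\beta))\in t_\beta+q_sJ[[q_s]]$. Thus $\F$ extends to $L$ and is bijective modulo $q_s$. Both modules are complete and torsion free, so $\F$ is bijective.
\end{proof}

The same argument identifies the completion of $\Um$ with $(J\otimes\Q)((q_s))$, preserving norms. By triangularity, it also applies to the span of the cells $\ge\la$, and to the quotient algebra $\Um_{\le\la}$ of $\Um$ by the span of the cells $\not\le\la$.

\begin{Corollary}
\textup{(i)} The $q_s$-adic completion of $\Um_{\le\la}$ is isomorphic, as an algebra, to $\bigoplus_{\la'\le\la}(J_{\la'}\otimes\Q)((q_s))$.

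\textup{(ii)} Let $\beta,\beta'\in\Bm$ lie in arbitrary cells, with $G(\beta)\in\Um a_\nu$, and let $\beta''\in\Bm[\la]$. Let $c_{\beta\beta'}^{\beta''}$ be the coefficient of $G(\beta'')$ in $G(\beta)G(\beta')$. Then $q^{a(\la,\nu)}c_{\beta\beta'}^{\beta''}\in\Z[q_s]$, and its constant term is the coefficient of $t_{\beta''}$ in $t_\beta t_{\beta'}$.
\end{Corollary}

\begin{proof}
(i) The homomorphism $(\Phi_{\la'})_{\la'\le\la}$ differs from $(\F_{\la'})_{\la'\le\la}$ by rescaling finitely many blocks.

(ii) We have $\F_{\la'}(G(\beta)G(\beta'))=q^{-a(\la',\nu)}\F_{\la'}(G(\beta))\F_{\la'}(G(\beta'))$. After multiplication by $q^{a(\la,\nu)}$, this is divisible by $q_s$ for $\la'<\la$. For $\la'=\la$ it is congruent to the $J_\la$-component of $t_\beta t_{\beta'}$. Now apply $\F^{-1}$ for $\Um_{\le\la}$.
\end{proof}

\subsection{Existence of the measure}
Let $X^\dagger$ be the adjoint of $X\in(J_\la\otimes\Q)((q_s))$ with respect to $\hf{\ ,\ }$. By Theorem~\ref{ext}(iv), it exists and has the same norm as $X$. Also $\Phi_\la(\psi(x))=\Phi_\la(x)^\dagger$.

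\begin{Proposition}\label{abstract}
There are linear maps $\sigma_\la\colon R_\la\to\Q[[q_s]]$, vanishing in nonzero degrees and congruent to $\int$ modulo $q_s$, whose continuous extensions satisfy
\[
(x,y)=\sum_\la\sigma_\la\bigl(\tr(\F_\la(x)^\dagger\F_\la(y))\bigr)
\]
for all $x,y$ in the completion of $\Um$.
\end{Proposition}

\begin{proof}
For $X\in a_\nu(J_\la\otimes\Q)((q_s))a_\nu$ put $\ell_\la(X)=q^{-a(\la,\nu)}(a_\nu,\F^{-1}X)$. Let $\ell_\la$ vanish on the off-diagonal weight blocks.

The element $\F^{-1}t_\beta$, for $\beta\in\Bm[\la]$, is congruent to $G(\beta)$ and involves only cells $\ge\la$. So Theorem~\ref{cell}(ii) gives $\ell_\la(t_\beta)\in\int\tr t_\beta+q_s\Z[[q_s]]$. In particular $\|\ell_\la\|\le1$. Since $\F$ preserves degrees, $\ell_\la$ vanishes in nonzero degrees. By continuity,
\[
(a_\nu,x)=\sum_\la q^{2a(\la,\nu)}\ell_\la(\Phi_\la(x))\qquad(x\in a_\nu\Um a_\nu).
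\]

Let $x,y\in a_\mu\Um a_\nu$. We have $(x,y)=(a_\nu,\psi(x)y)$, and also $(x,y)=(y^\#,x^\#)=q^{2a(\mu,\nu)}(a_\mu,y\psi(x))$. Therefore
\[
(x,y)=\sum_\la\ell_\la\bigl(\F_\la(x)^\dagger\F_\la(y)\bigr)=\sum_\la\ell_\la\bigl(\F_\la(y)\F_\la(x)^\dagger\bigr).
\]
All three expressions vanish when $x$ and $y$ lie in different spaces $a_\mu\Um a_\nu$, and all three are continuous. So they agree on the completion. By Theorem~\ref{main}(i) we may take $\F(x)$ and $\F(y)$ to be arbitrary elements of a single block. Hence $\ell_\la$ is a trace. A trace on a matrix ring over a commutative ring factors through $\tr$, and this defines $\sigma_\la$.
\end{proof}

To prove Theorem~\ref{main}(ii), it remains to show that $\sigma_\la(f)=\int fm_\la$.

\section{Reproducing kernels}

In this section and the next we fix $\la$. We write $V=V(\la)$, $u=u_\la$, $R=R_\la\otimes\Q$, $m=m_\la$ and $\sigma=\sigma_\la$.

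Let $\cS=(R\otimes R)((q_s))$. Define a larger ring $\cS'$ in the same way, but allow the coefficient of each power of $q_s$ to be an infinite sum $\sum_{k\ge k_0}h_k$, with $h_k\in R\otimes R$ of total degree $k$. Let
\[
\spe\colon\cS\to R((q_s)),\qquad f\otimes f'\mapsto ff'^{\#}
\]
be the restriction to the diagonal. It is a continuous ring homomorphism, but it is not defined on $\cS'$.

\subsection{The kernel of $\U^-$}

\begin{Lemma}\label{model}
Give $1\otimes1\in\U^-\otimes\U^+$ the weight $\nu$. The formulas
\begin{equation}\label{action}
F_i=\sff_i\otimes1+q_it_i(1\otimes\se_i^\dagger),\qquad
E_i=1\otimes\se_i+q_it_i^{-1}(\sff_i^\dagger\otimes1),
\end{equation}
in which $t_i$ acts through the total weight, make $\U^-\otimes\U^+$ a $\Um$-module. The map $x\mapsto x(1\otimes1)$ is an isometry of $\Um a_\nu$ onto it.
\end{Lemma}

\begin{proof}
On $V(\xi)\otimes V(-\eta)$ the coproduct takes the form \eqref{action}, with $\psi(E_i)$ and $\psi(F_i)$ in place of $\se_i^\dagger$ and $\sff_i^\dagger$. The operators $\psi(F_i)$ and $F_j$ on $V(\xi)$ satisfy \eqref{boson} with $\delta_{ij}$ replaced by $\delta_{ij}(1-t_i^2)$. At a fixed depth, $t_i^2\to0$ as $\xi\to\infty$. The same holds for $V(-\eta)$, with $t_i^{-2}$. Passing to the limit gives the module structure and the isometry.

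For $x\in\U^-$ and $y\in\U^+$, the vector $xy(1\otimes1)$ is $x\otimes y$ plus terms whose second factor has smaller height. So the map is bijective.
\end{proof}

We identify $\Um a_\la$ with $\U^-\otimes\U^+$ in this way. Let $\pi\colon\Um a_\la\to V$ be the map $x\mapsto xu$. It has norm $1$.

Put $\Pi=\sum_x\hf{xu,u}\otimes\hf{x^\vee u,u}\in\cS'$. By Proposition~\ref{imag}(i), only $\Lambda$ contributes. By Proposition~\ref{imag}(ii), the sum over dual bases of $\Lambda$ is the exponential of the sum over dual bases of its primitive elements. Thus
\begin{equation}\label{Pi}
\Pi=\exp\Bigl(\sum_r\sum_{i,j\in I_r}(C_r^{-1})_{ij}\,p_{i,r_i}\otimes p_{j,r_j}\Bigr)=\Pi_0\,\Omega,
\qquad\spe\Omega=\kappa\,m^{-1}.
\end{equation}
Here $\Omega\in1+q_s(R\otimes R)[[q_s]]$ and $\Pi_0=\exp\sum_{i,k}\frac1kp_{i,k}\otimes p_{i,k}$. By Cauchy's identity \cite[I.4]{Mac}, $\Pi_0=\sum s\otimes s$, summed over the polynomial $s\in\Irr G_\la$, and $\Pi_0^{-1}\in R\otimes R$.

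\begin{Lemma}\label{Rmat}
For $v,v'\in V$, the element $\Pi^{-1}\sum_x\hf{xu,v}\otimes\hf{x^\vee u,v'}$ lies in $\cS$. Its image under $\spe$ is $\hf{v',v}$.
\end{Lemma}

This is a form of the familiar fact that a normalized $R$-matrix becomes the flip at equal spectral parameters.

\begin{proof}
Let $\mathsf g_i$ be right multiplication by $F_i$ on $\U^-$. The bar conjugate of \cite[3.1.6]{Lu} reads $[E_i,x]=q_it_i^{-1}\sff_i^\dagger(x)-q_i\mathsf g_i^\dagger(x)t_i$. Since $q_i\psi(F_i)=t_iE_i$, the formal sum $\Theta=\sum_xx\otimes\psi(x^\vee)$ satisfies
\begin{equation}\label{Theta}
(E_i\otimes1)\Theta+(1\otimes t_iE_i)\Theta(t_i\otimes1)
=\Theta(E_i\otimes1)+(t_i^{-1}\otimes1)\Theta(1\otimes t_iE_i).
\end{equation}
For tensors of weight vectors $X=w'\otimes w$ and $Y=v\otimes v'$ in $V\otimes V$, put
\[
\sB(X,Y)=q^{(\la,\la)-(\wt w,\wt v')}\sum_x\hf{xw,v}\otimes\hf{x^\vee v',w'}.
\]
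By Lemma~\ref{model} and Theorem~\ref{main}(i), the operators $x$ and $x^\vee$ on $V$ are uniformly bounded. So $\sB$ is a continuous $\cS'$-valued bilinear form. Different weight spaces are orthogonal for it.

Apply the map $A\otimes A'\mapsto\hf{Aw,v}\otimes\hf{v',A'w'}$ to \eqref{Theta}, and multiply by $q^{(\la,\la)-(\wt w+\alpha_i,\wt v')}$. The left side becomes $\sB(X,\psi(E_i)Y)$. The right side becomes $\sB(E_iX,Y)$; here we use that $\wt Y=\wt X+\alpha_i$ unless all terms vanish. Exchanging $X$ and $Y$ only exchanges the two factors of $R\otimes R$ in $\sB(X,Y)$. So we also have $\sB(\psi(E_i)X,Y)=\sB(X,E_iY)$, and $\sB$ is contravariant.

We claim that
\begin{equation}\label{flip}
\Pi^{-1}\sB(X,Y)\in\cS,\qquad\spe\bigl(\Pi^{-1}\sB(X,Y)\bigr)=\hf{w',v}\hf{w,v'}.
\end{equation}
The weight space $(V\otimes V)_{2\la}$ is $V_\la\otimes V_\la$. There \eqref{flip} holds, since $\sB(f'u\otimes fu,\,hu\otimes h'u)=(fh^\#\otimes h'f'^\#)\Pi$. Both forms in \eqref{flip} are contravariant. Hence \eqref{flip} holds for all $Y$ and for all $X$ in the submodule generated by $V_\la\otimes V_\la$.

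This submodule is stable under $R\otimes R$ and under the Kashiwara operators. By Theorem~\ref{ext}(ii) and the connectedness of $\B_W(\la)\otimes\B_W(\la)$, it contains a lift of every element of $\B(\la)\otimes\B(\la)$. It is therefore dense, and \eqref{flip} follows by continuity. Now take $X=v'\otimes u$ and $Y=v\otimes u$.
\end{proof}

\subsection{The other layers}
For homogeneous $y,y'\in\U^+$ and weight vectors $v,v'\in V$, put
\[
K(y,y';v,v')=\sum_x\hf{\pi(x\otimes y),v}\otimes\hf{\pi(x^\vee\otimes y'),v'}\in\cS'.
\]

\begin{Proposition}\label{layer}
We have $\Pi^{-1}K(y,y';v,v')\in\cS$. If $y\in\U^+_\gamma$, then its image under $\spe$ is $q^{2(\rho,\gamma)}(y,y')\hf{v',v}$.
\end{Proposition}

\begin{proof}
We use induction on the sum of the heights of $y$ and $y'$. The case $y=y'=1$ is Lemma~\ref{Rmat}. The assertion is symmetric in $(y,v)$ and $(y',v')$, so it is enough to pass from $y$ to $\se_iy$.

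By \eqref{action} we have
\begin{align*}
x\otimes\se_iy&=E_i(x\otimes y)-q_it_i^{-1}(\sff_i^\dagger x\otimes y),\\
\sff_ix^\vee\otimes y'&=F_i(x^\vee\otimes y')-q_it_i(x^\vee\otimes\se_i^\dagger y').
\end{align*}
Moreover $\sum_x\sff_i^\dagger x\otimes x^\vee=\sum_xx\otimes\sff_ix^\vee$. With $\mu=\wt v$ and $\mu'=\wt v'$, we obtain
\begin{align*}
K(\se_iy,y';v,v')={}&K(y,y';\psi(E_i)v,v')-q_iq^{-(\alpha_i,\mu)}K(y,y';v,\psi(F_i)v')\\
&+q_i^2q^{(\alpha_i,\mu'-\mu)}K(y,\se_i^\dagger y';v,v').
\end{align*}
By induction the right side lies in $\Pi\cS$. Divide by $\Pi$ and apply $\spe$. The first two terms cancel, because
\[
\hf{v',\psi(E_i)v}=\hf{E_iv',v}=q_iq^{-(\alpha_i,\mu)}\hf{\psi(F_i)v',v}.
\]
Since $\hf{v',v}=0$ unless $\mu=\mu'$, the third term gives $q_i^2q^{2(\rho,\gamma)}(\se_iy,y')\hf{v',v}$. This is the required value.
\end{proof}

For $\gamma\in Q_+$ put $K_\gamma=\sum_yK(y,y^\vee;u,u)$, summed over the global basis of $\U^+_\gamma$ and its dual basis. Put $n_\gamma=\kappa\,q^{2(\rho,\gamma)}\dim\U^+_\gamma$. The PBW theorem gives $\sum_\gamma n_\gamma=1$. Since $\|\pi\|=1$, no negative power of $q_s$ occurs in $K_\gamma$. So \eqref{Pi} and Proposition~\ref{layer} give
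\begin{equation}\label{Kgamma}
K_\gamma=\Pi_0\,\omega_\gamma,\qquad\omega_\gamma\in(R\otimes R)[[q_s]],\qquad\spe\omega_\gamma=n_\gamma\,m^{-1}.
\end{equation}

\section{The proof of Theorem~\ref{main}(ii)}

For $v\in V$, let $X_v$ be the operator $w\mapsto\hf{w,u}v$ on $V$, and put $j(v)=\F^{-1}(X_v)$. This element lies in the completion of $\Um a_\la=\U^-\otimes\U^+$, and $\|j(v)\|=\|v\|$. For $x\in\Um a_\la$ we have $\F_\la(x)=X_{\pi(x)}$. Proposition~\ref{abstract} therefore gives
\begin{equation}\label{j}
(j(v),x)=\sigma\bigl(\hf{\pi(x),v}\bigr),\qquad(j(v),j(v'))=\sigma\bigl(\hf{v',v}\bigr).
\end{equation}

We view the completion inside $\prod_{\gamma',\gamma}\U^-_{-\gamma'}\otimes\U^+_\gamma$, on which $E_i$ and $F_i$ act by \eqref{action}. By the first formula in \eqref{j}, $j$ commutes with this action. Let $P_\gamma$ be the projection to the components whose second factor lies in $\U^+_\gamma$. For homogeneous $f,f'\in R$, expansion in dual bases gives
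\begin{equation}\label{Pj}
\bigl(P_\gamma j(fu),P_\gamma j(f'u)\bigr)=(\sigma\otimes\sigma)\bigl((f^\#\otimes f'^\#)K_\gamma\bigr).
\end{equation}
The right side is defined because $\sigma\otimes\sigma$ vanishes in nonzero total degree.

\begin{Lemma}\label{sl2}
Let $v\in V$ be a weight vector with $E_iv=0$, and let $N=\langle h_i,\wt v\rangle$. Let $g\colon Q_+\to\mathbf R_{>0}$ satisfy $|q_i|\,g(\gamma)\le g(\gamma+\alpha_i)\le g(\gamma)$. If $\|P_\gamma j(v)\|\le g(\gamma)$ for all $\gamma$, then $\|P_\gamma j(F_i^{(N)}v)\|\le g(\gamma)$ for all $\gamma$.
\end{Lemma}

\begin{proof}
There is an orthogonal decomposition $\U^-=\bigoplus_k\sff_i^{(k)}\ker\sff_i^\dagger$. For $x\in\ker\sff_i^\dagger$, \eqref{boson} gives $\sff_i^\dagger\sff_i^{(k)}x=q_i^{1-k}(1-q_i^2)^{-1}\sff_i^{(k-1)}x$, and hence $\|\sff_i^{(k)}x\|=\|x\|$. The same holds for $\U^+$.

Write any $\phi$ as $\sum_{k,l}(\sff_i^{(k)}\otimes\se_i^{(l)})\phi_{k,l}$, where $\phi_{k,l}$ is killed by $\sff_i^\dagger\otimes1$ and $1\otimes\se_i^\dagger$. If $\langle h_i,\wt\phi\rangle=M$, then \eqref{action} becomes
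\begin{equation}\label{comp}
\begin{split}
(E_i\phi)_{k,l}&=[l]_{q_i}\phi_{k,l-1}+\frac{q_i^{-M-1-k}}{1-q_i^2}\,\phi_{k+1,l},\\
(F_i\phi)_{k,l}&=[k]_{q_i}\phi_{k-1,l}+\frac{q_i^{M-1-l}}{1-q_i^2}\,\phi_{k,l+1}.
\end{split}
\end{equation}

Now let $\phi=j(v)$ and $\phi'=F_i^{(N)}\phi$. From $E_i\phi=0$ we get $\phi_{k,l}=0$ for $k>l$. From $F_i\phi'=0$ we get $\phi'_{k,l}=0$ for $k<l$. Since $F_i$ raises $k-l$ by one, only the components $\phi'_{p+l,l}$ with $0\le p\le N$ can be nonzero. For these, $F_i\phi'=0$ says that
\[
\phi'_{p+l,l}=-q_i^{N+1-p}(1-q_i^{2(p+l)})\,\phi'_{p+l-1,l-1}\qquad(l\ge1).
\]

Next compare the $(0,0)$-components of $E_i^{(p)}\phi'=F_i^{(N-p)}\phi$. Iterating \eqref{comp} gives
\[
\frac{q_i^{p(N-p)}}{\prod_{k=1}^p(1-q_i^{2k})}\,\phi'_{p,0}
=\frac{q_i^{p(N-p)}}{\prod_{k=1}^{N-p}(1-q_i^{2k})}\,\phi_{0,N-p}.
\]
Thus $\phi'_{p+l,l}$ is $\phi_{0,N-p}$ times a scalar of absolute value at most $|q_i|^l$. Its contribution to $P_\gamma\phi'$ vanishes unless $\gamma-l\alpha_i\in Q_+$. In that case its norm is at most
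\[
|q_i|^l\,\|P_{\gamma-l\alpha_i}\phi_{0,N-p}\|
\le|q_i|^lg\bigl(\gamma+(N-p-l)\alpha_i\bigr)\le|q_i|^lg(\gamma-l\alpha_i)\le g(\gamma).\qedhere
\]
\end{proof}

Choose positive integers $k_i$ such that $\zeta=\sum_{i\in I_0}k_i\tilde\alpha_i$ is regular dominant, with $\tilde\alpha_i$ as in \cite[\S2.1]{BN}. Put $D=\prod_i(z_{i,1}\cdots z_{i,\la_i})^{k_i}$. By \cite[Lemma 4.5, Proposition 4.10]{BN}, the translation $t(N\zeta)$ takes the extremal vector $u$ to $D^Nu$.

\begin{Proposition}\label{tight}
As the height of $\gamma$ tends to infinity, $\|P_\gamma j(D^Nu)\|\to0$ uniformly in $N\ge0$.
\end{Proposition}

\begin{proof}
Let $\varepsilon>0$. Since $j(u)$ lies in the completion, there is a constant $C$ such that
\[
\|P_\gamma j(u)\|\le g(\gamma):=\max(\varepsilon,\,C|q|^{(\rho,\gamma)})\qquad\text{for all }\gamma .
\]
This $g$ satisfies the hypothesis of Lemma~\ref{sl2} for every $i\in I$.

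If $t(N\zeta)$ makes a positive real root $\alpha$ negative, then $(\alpha,\zeta)>0$, and so $(\alpha,\la)\ge0$. A reduced expression of $t(N\zeta)$ therefore leads from $u$ to $D^Nu$ by steps of the kind treated in Lemma~\ref{sl2}. Hence $\|P_\gamma j(D^Nu)\|\le g(\gamma)$ for all $N$.
\end{proof}

\begin{Lemma}\label{cauchy}
Let $\ell$ be a linear map on $R$ which vanishes in nonzero degrees, and let $h\in R\otimes R$. Put $h_N=(D^{-N}\otimes D^{-N})\Pi_0h$. For large $N$,
\[
\textstyle(\ell\otimes\int)(h_N)=\ell(\spe h),\qquad(\int\otimes\,\ell)(h_N)=\ell\bigl((\spe h)^\#\bigr).
\]
\end{Lemma}

\begin{proof}
We may assume $h=f\otimes f'$. The first expression is $\sum_s\ell(fD^{-N}s)\int f'D^{-N}s$, summed over polynomial $s$. The integral is the coefficient of $s$ in $D^Nf'^\#$. So the sum equals $\ell(ff'^\#)$ as soon as $D^Nf'^\#$ is a polynomial. The second formula follows by symmetry.
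\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Put $\sigma_0(f)=\int fm$. We show by induction on $k$ that $\sigma\equiv\sigma_0\bmod q_s^k$ on $R$. For $k=1$ this is part of Proposition~\ref{abstract}.

Suppose that $\sigma=\sigma_0+q_s^k\ell$, with $k\ge1$ and $\ell(R)\subset\Q[[q_s]]$. Then $\ell$ vanishes in nonzero degrees, and
\[
\textstyle\sigma\otimes\sigma\equiv\sigma_0\otimes\sigma_0+q_s^k\,(\ell\otimes\int+\int\otimes\,\ell)\mod q_s^{k+1}.
\]
Fix a homogeneous $f\in R$ and $\gamma\in Q_+$. We apply \eqref{Pj} to $fD^N$ and $D^N$, and substitute \eqref{Kgamma}. Modulo $q_s^{k+1}$, the series $m$ and $\omega_\gamma$ are finite sums, so Lemma~\ref{cauchy} applies. For large $N$ it gives, modulo $q_s^{k+1}$,
\begin{align*}
\bigl(P_\gamma j(fD^Nu),P_\gamma j(D^Nu)\bigr)
&\equiv\textstyle\int f^\#m^2\cdot n_\gamma m^{-1}+q_s^kn_\gamma\bigl(\ell(f^\#)+\ell(f)\bigr)\\
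&=n_\gamma\bigl(\sigma(f^\#)+q_s^k\ell(f)\bigr).
\end{align*}

By Proposition~\ref{tight}, there is a finite set of $\gamma$, independent of $N$, outside which both sides are divisible by $q_s^{k+1}$. So for large $N$ the congruence holds for all $\gamma$ at once, and we may sum over $\gamma$. By \eqref{j} the left sides add up to $\sigma(f^\#)$. Since $\sum n_\gamma=1$, we get
\[
\sigma(f^\#)\equiv\sigma(f^\#)+q_s^k\ell(f)\mod q_s^{k+1}.
\]
Hence $\ell\equiv0\bmod q_s$, which completes the induction.

Thus $\sigma=\sigma_0$. For $x,y\in\Um a_\nu$ we have $\tr(\F_\la(x)^\dagger\F_\la(y))=q^{2a(\la,\nu)}\chi_\la(\psi(x)y)$. So Proposition~\ref{abstract} gives \eqref{planch}.
\end{proof}

Taking $x=y=a_\nu$ and summing over $\nu$, we obtain an identity which determines the total masses of the measures.

\begin{Corollary}\label{theta}
$\displaystyle\sum_{\nu\in P^0_{\rm cl}}q^{(\nu,\nu)}e^\nu=\sum_\la q^{(\la,\la)}\Bigl(\int m_\la\Bigr)\prod_{i\in I_0}\bigl(\operatorname{ch}W(\varpi_i)\bigr)^{\la_i}$.
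\end{Corollary}

\begin{Remark}
In type $A_1^{(1)}$ we have $\kappa=\prod_{k\ge1}\frac{1-q^{2k}}{1+q^{2k}}$ and
\[
\kappa^{-1}\int m_{N\varpi_1}=\int_{U(N)}\exp\Bigl(\sum_{k\ge1}\frac{2q^{2k}}{1+q^{2k}}\,\frac{\tr(g^k)\tr(g^{-k})}{k}\Bigr)dg .
\]
This is the Schur index of $\mathcal N=4$ super Yang--Mills theory, which Bourdier, Drukker and Felix \cite{BDF} evaluated by a Fermi gas method. So Corollary~\ref{theta} extends their evaluation to every affine type.
\end{Remark}

\section{Real values of $q$}

In this section $q_s$ is a complex number and $|\ |$ is the usual absolute value. Put $\tilde C_r=(c_{ij}/\sqrt{r_ir_j})$. Let $\mathcal D$ be the set of $q_s$ with $|q_s|<1$ at which every $\tilde C_r$ has positive definite Hermitian part. On compact subsets of the unit disc, $\tilde C_r\to1$ exponentially fast. Hence $\mathcal D$ is open.

\begin{Lemma}\label{pos}
$\mathcal D$ contains the interval $[0,1)$.
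\end{Lemma}

\begin{proof}
The case $q_s=0$ is clear, so let $0<q_s<1$. In type $\atnt$, $C_r$ is a positive multiple of $1+q^{2r}-(-q)^rT$, where $T$ is a symmetric $0$--$1$ matrix with row sums at most $2$. This is positive definite.

In the other types $c_{ii}>0$. Let $a_{ij}=-1$, $a_{ji}=-k$ and $v_j^{r_j}=e^{-t}$. Then $c_{ij}^2/(c_{ii}c_{jj})$ equals $\tanh(kt)/(2\sinh2t)$ if $\g$ is untwisted, and $k/(4\cosh^2t)$ if $\g$ is twisted. Both are at most $k/4$. So, after rescaling the diagonal to $1$, the quadratic form of $C_r$ is at least
\[
\sum_iy_i^2-\sum_{i<j}\sqrt{a_{ij}a_{ji}}\,|y_iy_j| .
\]
This is positive for $y\ne0$, since $I_0$ is of finite type.
\end{proof}

\begin{Lemma}\label{mass}
On a compact subset of $\mathcal D$, the integrals $\int|m_\la|$ are bounded independently of $\la$.
\end{Lemma}

\begin{proof}
The Hermitian part of $\tilde C_r^{-1}$ is also positive definite. So there are constants $0\le\theta_r<1$, with $\sum\theta_r<\infty$, such that the Hermitian part of $1-\tilde C_r^{-1}$ is at most $\theta_r$ on the compact set. On the unitary group, $p_{i,k}^\#$ is the complex conjugate of $p_{i,k}$. Hence
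\[
|m_\la|\le|\kappa|\exp\sum_r\sum_{i\in I_r}\theta_r|p_{i,r_i}|^2/r_i .
\]
Expansion in Schur functions \cite[I.4]{Mac} shows that $\int_{U(N)}\prod_k|p_k|^{2l_k}\le\prod_kk^{l_k}l_k!$ for every $N$. Expanding the exponential, we find $\int|m_\la|\le|\kappa|\prod_r(1-\theta_r)^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
For fixed $\la$, the exponent in $m_\la$ converges locally uniformly on $\mathcal D\times\prod_iU(\la_i)$. It is real when $q_s$ is real. This proves continuity and positivity.

We may assume that $x$ and $y$ are global basis elements. Then $q^{2a(\la,\nu)}\chi_\la(\psi(x)y)$ is a Laurent polynomial in $q_s$, and by Theorem~\ref{main}(i) it has no negative powers. So each term of \eqref{planch} is holomorphic on $\mathcal D$.

Let $q_s$ range over a compact subset of $\mathcal D\setminus\{0\}$, and let $|z_{i,k}|=1$. Computing the trace on $W(\la)$ with the iterated coproduct, we get $|\chi_\la(\psi(x)y)|\le C^{1+\sum\la_i}$, with $C$ independent of $\la$. Together with Lemma~\ref{mass} and the factor $q^{(\la,\la)}$, this shows that the series converges absolutely and locally uniformly on $\mathcal D\setminus\{0\}$. By the maximum principle it also converges uniformly near $0$.

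The sum is therefore holomorphic on $\mathcal D$. By Theorem~\ref{main}(ii), its Taylor series at $0$ is that of the rational function $(x,y)$. So the two agree on the connected component of $0$ in $\mathcal D$. By Lemma~\ref{pos}, this component contains $(0,1)$.
\end{proof}

\end{document}
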